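# Beyond Bipartite Sources: A Dichotomy for Preparing Pure Qubit States in Quantum Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in terms of prime factorization of tensors, which pure states of qubits can be prepared in a quantum network by local operations and shared randomness. For every such state and every network, either the state can be prepared exactly, or the attainable fidelity is bounded away from 1, independently of the dimensions of the sources. The first case occurs exactly when each entangled prime factor of the state lies within one source. In particular, every genuinely multipartite entangled pure state of qubits is genuinely network multipartite entangled. The dichotomy extends to stabilizer states of prime local dimension, and the fidelity gap extends to almost all pure states of any local dimensions. The proof turns a network into a chain of non-signalling channels that fix the target state, and obtains a tensor factorization from their idempotent limits.

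**Keywords:** Quantum network, Multipartite entanglement, Graph state, Unique prime factorization.

## 1. Introduction

Euclid's lemma says that an irreducible integer which divides a product divides one of the factors. Irreducibility alone does not force this. Among the positive integers congruent to 1 modulo 4, the number 9 is irreducible and divides $21\cdot 21=9\cdot 49$, but it does not divide 21. So an object with no decomposition may acquire one after it is multiplied by something else. Can this happen to an entangled state?

Cai, Fu and Shao [1] proved Euclid's lemma, and hence unique prime factorization, for tensors whose factors occupy disjoint sets of variables. They combined it with commuting operations on disjoint variables, so that local information about a tensor forces a global factorization. Their application is a dichotomy for counting Eulerian orientations. In this paper we seek an analogue of their Euclid's lemma in a setting where the factors of a product overlap.

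Let us define the problem. A *network* on the parties $[n]=\{1,\dots,n\}$ is a family $\mathcal N$ of subsets of $[n]$, called *sources*. Each source $e$ distributes a quantum state, of any finite dimension, to the parties in $e$. The parties share randomness and apply local channels, but do not communicate. The states they can *prepare* are the finite mixtures
$$\rho=\sum_\lambda q_\lambda\,(\Lambda_1^\lambda\otimes\cdots\otimes\Lambda_n^\lambda)\Big(\bigotimes_{e\in\mathcal N}\sigma_e^\lambda\Big).$$
For a pure target state $\psi$, let $F(\psi,\mathcal N)$ be the supremum of $\langle\psi|\rho|\psi\rangle$ over these states. We write $F(\psi)$ when the sources are all the sets of $n-1$ parties. Following Navascués, Wolfe, Rosset and Pozas-Kerstjens [2], $\psi$ is *genuinely network multipartite entangled* if it cannot be prepared in this network.

A pure state is *irreducible*, or genuinely multipartite entangled, if it is not a tensor product across any bipartition of the parties. Channels may discard subsystems. Exact preparation of $\psi$ therefore asks whether $\psi$, multiplied by an arbitrary entangled state $\Phi$, is locally equivalent to a product of sources. The difficulty is that $\Phi$ is unknown and has unbounded dimension.

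Several families of states are known to be out of reach. Fidelity bounds for GHZ and W states were given in [2], and three-party networks were studied in [3, 4]. Permutationally symmetric states were treated in [4, 5], allowing sources on $n-1$ parties. Hansenne, Xu, Kraft and Gühne [5] excluded large classes of graph states when the sources are bipartite. Makuta, Ligthart and Augusiak [6] and Wang, Xu and Gühne [7] extended this to all connected graph states of prime dimension on at least three parties, again for bipartite sources. To our knowledge, the problem with larger sources was open even for graph states. We settle it for all pure states of qubits.

**Theorem 1.1.** *Every irreducible pure state $\psi$ of $n\geqslant2$ qubits satisfies $F(\psi)<1$.*

This gives a dichotomy for all networks, with an explicit criterion.

**Theorem 1.2.** *A pure state $\psi$ of qubits can be prepared exactly in $\mathcal N$ if each of its prime factors on two or more parties lies within a source. Otherwise $F(\psi,\mathcal N)<1$.*

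Some restriction on the local dimension is necessary. Two Bell pairs on a path form an irreducible three-party state with local dimensions $2,4,2$, and it comes from bipartite sources. We show that such examples are exceptional.

**Theorem 1.3.** *The same dichotomy holds for stabilizer states in which every party holds one qudit of prime dimension $d$. Moreover, for any $n\geqslant 2$ and any local dimensions at least 2, almost every pure state satisfies $F(\psi)<1$.*

A recent preprint [8] shows that irreducible pure states are genuinely multipartite nonlocal. That property excludes mixtures of models that each separate the parties into two groups. It does not exclude networks, since the two Bell pairs above already have it [9].

As in the inflation technique [10, 11], we work with two copies of every source. However, we use operators that do not commute, and we iterate a channel built from the two copies. Appendix A shows that for a certain six-qubit state, no argument from the marginals of nonfanout inflations can prove Theorem 1.1.

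Section 2 gives preliminaries, and Section 3 gives the formal statement and a proof outline. Sections 4 and 5 prove the qubit case. Section 6 treats higher dimensions. Section 7 gives an explicit bound for triangle-free graph states and a consequence for Bell experiments.

## 2. Preliminaries

### 2.1. Definitions and notations

Let $V=V_1\otimes\cdots\otimes V_n$ be finite-dimensional. Fix a unit vector $\psi\in V$, and let $P=|\psi\rangle\langle\psi|$. For $S\subseteq[n]$, let $V_S=\bigotimes_{i\in S}V_i$, and let $\rho_S$ be the marginal of $\psi$ on $S$. Let $M_S$ be the algebra of operators on $V$ that act only on $V_S$. Define
$$U_S=M_S\psi=V_S\otimes\operatorname{supp}\rho_{S^c},$$
and let $\Pi_S$ be the orthogonal projection onto $U_S$. Then
$$\Pi_S\in M_{S^c},\qquad M_SU_T=U_{S\cup T},\qquad \Pi_\emptyset=P,$$
where $M_SU_T$ denotes a linear span. We write $i$ for $\{i\}$ in subscripts. For a subspace $W\subseteq V$, let $\mathcal L(W)$ be the space of operators supported on $W$.

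We assume, unless stated otherwise, that every $\rho_i$ is invertible. This holds for irreducible states of $n\geqslant 2$ qubits.

We write $x^\dagger$ for the adjoint of an operator and $\Gamma^*$ for the dual of a channel, so that $\operatorname{tr}(A\,\Gamma(X))=\operatorname{tr}(\Gamma^*(A)X)$. We repeatedly use the following fact. If $A\geqslant0$, $\tau\geqslant 0$ and $\operatorname{tr}(A\tau)=0$, then $A$ annihilates the support of $\tau$.

### 2.2. State factorization

Every pure state is a tensor product of irreducible states on disjoint sets of parties, and these *prime factors* are unique up to scalars. This is proved in [1, Section 2.3] for Boolean variables, by an argument that applies to any dimension. The *scope* of a factor is its set of parties. We will detect a factorization in the following way.

**Lemma 2.1.** *Let $[n]=I\sqcup K$. If $U_I\cap U_K=\mathbb C\psi$, then $\psi$ is a tensor product across $I$ and $K$.*

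*Proof.* We have $U_I\cap U_K=\operatorname{supp}\rho_I\otimes\operatorname{supp}\rho_K$. Its dimension is the square of the Schmidt rank. ∎

### 2.3. Endomorphisms of a state

**Definition 2.2.** An *endomorphism* of $\psi$ is a channel $\Gamma$ on $V$ such that $\Gamma(P)=P$ and $\Gamma^*(M_S)\subseteq M_S$ for all $S\subseteq[n]$.

The second condition says that $\Gamma$ is non-signalling, or causal in the sense of [12]. Endomorphisms form a compact convex set that is closed under composition. The powers of a channel are bounded, so the limit
$$\Gamma^\infty=\lim_{N\to\infty}\frac1N\sum_{r=1}^N\Gamma^r$$
exists and is an idempotent endomorphism.

We say that $\Gamma$ *absorbs* a vector $\varphi$ if $\Gamma(|\varphi\rangle\langle\varphi|)=\|\varphi\|^2P$. Since $0\leqslant\Gamma^*(P)\leqslant1$, this is equivalent to $\Gamma^*(P)\varphi=\varphi$. In particular, the absorbed vectors form a subspace.

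The next lemma combines non-signalling with standard facts on invariant subspaces of channels (see [13]).

**Lemma 2.3.** *Let $\Gamma$ be an endomorphism, and let $\Delta_S=\Gamma^*(\Pi_S)-\Pi_S$. Then*

1. *$\Gamma$ maps $\mathcal L(U_S)$ into itself;*
2. *$\Delta_S\geqslant0$ and $\Delta_S\in M_{S^c}$;*
3. *$\Delta_S$ annihilates the support of every state $\tau$ with $\Gamma(\tau)=\tau$.*

*Proof.* The operator $Q=\Gamma^*(1-\Pi_S)$ belongs to $M_{S^c}$, satisfies $0\leqslant Q\leqslant1$, and has $\operatorname{tr}(QP)=0$. So $Q\psi=0$. Since $Q$ commutes with $M_S$, it annihilates $U_S$. This proves the first part. It also gives $Q\leqslant1-\Pi_S$, which proves the second. The third follows from $\operatorname{tr}(\Delta_S\tau)=0$. ∎

### 2.4. The mating form

Fix a party $i$, and identify $M_i$ with the operators on $V_i$. As $\rho_i$ is invertible, $x\mapsto x\psi$ is a bijection from $M_i$ to $U_i$. Hence $x_1\otimes x_2\mapsto x_2Px_1$ is an isomorphism from $M_i\otimes M_i$ to $\mathcal L(U_i)$. We define a bilinear form on $\mathcal L(U_i)$ by
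$$\beta_i(x_2Px_1,\;z_2Pz_1)=\operatorname{tr}(\rho_i\,z_1x_1z_2x_2).\tag{2.1}$$
We call it the *mating form*, after the gadget of [1] that reads a four-index tensor from two copies of one object. A linear map $T$ on $\mathcal L(U_i)$ is *symmetric* if $\beta_i(TX,Z)=\beta_i(X,TZ)$ for all $X,Z$. An endomorphism is *symmetric* if its restriction to every $\mathcal L(U_i)$ is. If $\Gamma$ is symmetric, then so are its powers and $\Gamma^\infty$.

Invertibility of $\rho_i$ also gives $U_{[n]\setminus i}=V$. So for $x\in M_i$ we can choose $\tilde x,\hat x\in M_{[n]\setminus i}$ with $\tilde x\psi=x\psi$ and $\langle\psi|\hat x=\langle\psi|x$.

**Lemma 2.4.** *For all $Y\in\mathcal L(U_i)$,*
$$\beta_i(x_2Px_1,Y)=\operatorname{tr}(x_1\tilde x_2Y),\qquad \beta_i(Y,z_2Pz_1)=\operatorname{tr}(\hat z_1z_2Y).$$
*The form $\beta_i$ is nondegenerate.*

*Proof.* For $Y=z_2Pz_1$, the first trace is $\langle\psi|z_1x_1\tilde x_2z_2|\psi\rangle$. Moving $\tilde x_2$ to the right gives (2.1). For $Y=x_2Px_1$, the second trace is $\langle\psi|x_1\hat z_1z_2x_2|\psi\rangle$, and we move $\hat z_1$ to the left. Finally, $x_1\tilde x_2$ acts on $U_i$ by $z\psi\mapsto x_1zx_2\psi$. These maps span all linear maps on $U_i$, so $\beta_i(\cdot,Y)=0$ implies $Y=0$. ∎

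Let $D_i=\rho_i\otimes\rho_{[n]\setminus i}$. This is the state obtained from $\psi$ by replacing party $i$ with an independent copy of its marginal. Its support is $U_i$.

**Lemma 2.5.** *For all $Z\in\mathcal L(U_i)$, we have $\beta_i(D_i,Z)=\operatorname{tr}(PZ)$.*

*Proof.* Write $\rho_i=\sum_ap_a|a\rangle\langle a|$ and $k_{ab}=\sqrt{p_a}\,|a\rangle\langle b|$. Then $D_i=\sum_{a,b} k_{ab}Pk_{ab}^\dagger$ and $\sum_{a,b} k_{ab}^\dagger zk_{ab}=\operatorname{tr}(\rho_iz)1$. So for $Z=z_2Pz_1$, both sides equal $\operatorname{tr}(\rho_iz_1)\operatorname{tr}(\rho_iz_2)$. ∎

## 3. Main Result and Proof Outline

The main result of this paper is the following.

**Theorem 3.1.** *Let $\psi$ be a pure state of qubits, or a stabilizer state with one qudit of prime dimension $d$ per party. Let $\mathcal N$ be any network. If the scope of each prime factor of $\psi$ on at least two parties is contained in a source, then $\psi$ can be prepared exactly. Otherwise $F(\psi,\mathcal N)<1$.*

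The first statement is immediate. Each such factor is distributed by a source that contains its scope, and factors on one party are prepared locally.

For the second, let $\varphi$ be a prime factor whose scope $A$ has size at least 2 and lies in no source. Discard the parties outside $A$. The fidelity of the remaining state with $\varphi$ is at least the original fidelity with $\psi$. Each source misses some $j\in A$, so it can be merged into a source on $A\setminus\{j\}$. Thus $F(\psi,\mathcal N)\leqslant F(\varphi)$. The prime factors of a stabilizer state are stabilizer states. It therefore suffices to prove $F(\psi)<1$ when $\psi$ is irreducible and $n\geqslant2$.

**Definition 3.2.** An idempotent endomorphism $E$ *keeps* party $i$ if $E(D_i)=D_i$, and *erases* party $i$ if $E(D_i)=P$.

Since $D_i$ has support $U_i$, the map $E$ erases $i$ if and only if it absorbs all of $U_i$. As $\dim U_i>1$, it cannot both keep and erase $i$. The proof has three steps.

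1. If an idempotent endomorphism keeps the parties in $I$ and erases all the others, then $\psi$ factors across $I$ and its complement (Lemma 4.3).
2. A symmetric idempotent endomorphism either keeps or erases each qubit (Lemma 4.5). So for an irreducible state of qubits, it keeps every party or erases every party.
3. If $F(\psi)=1$, then there are symmetric endomorphisms $\Gamma_0,\dots,\Gamma_n$, where $\Gamma_j$ comes from replacing the first $j$ sources by fresh copies (Lemma 5.1). The first is the identity and the last is constant. Party $j$ does not receive the $j$-th source, so $\Gamma_{j-1}$ and $\Gamma_j$ agree at party $j$.

By Steps 2 and 3, the property of keeping every party passes from $\Gamma_{j-1}^\infty$ to $\Gamma_j^\infty$. It holds for $j=0$ and fails for $j=n$, a contradiction. The use of $\Gamma^\infty$ is modelled on Fitting's lemma, by which an endomorphism of an indecomposable module of finite length is either invertible or nilpotent.

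## 4. Interplay of Prime Factorization and Idempotent Channels

Throughout this section, $E$ is an idempotent endomorphism of $\psi$, and $\Delta_S$ is defined from $E$ as in Lemma 2.3. The first two lemmas pass from single parties to sets of parties. Both rest on the fact that operators on disjoint sets of parties commute.

**Lemma 4.1.** *If $E$ erases every party in $K$, then $E$ absorbs all of $U_K$.*

*Proof.* We add the parties of $K$ one at a time, starting from $U_\emptyset=\mathbb C\psi$. Suppose $E$ absorbs $U_S$ and erases $k$. Let $Q=E^*(1-\Pi_k)\geqslant0$. For $\varphi\in U_S$ we have
$$\langle\varphi|Q|\varphi\rangle=\|\varphi\|^2\operatorname{tr}((1-\Pi_k)P)=0.$$
So $Q$ annihilates $U_S$. It commutes with $M_k$, and hence annihilates $M_kU_S=U_{S\cup k}$.

Thus, for $\varphi\in U_{S\cup k}$, the operator $E(|\varphi\rangle\langle\varphi|)$ is supported on $U_k$. A second application of $E$ sends it to $\|\varphi\|^2P$. As $E^2=E$, the vector $\varphi$ is absorbed. ∎

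**Lemma 4.2.** *If $E$ keeps every party in $I$, then every absorbed vector in $U_I$ is a multiple of $\psi$.*

*Proof.* Let $i\in I$ and $S\subseteq I\setminus\{i\}$. We show that an absorbed unit vector $\varphi\in U_{S\cup i}$ lies in $U_S$. Removing the parties of $I$ one at a time then proves the lemma.

The state $D_i$ is fixed by $E$ and has support $U_i$. By Lemma 2.3, $\Delta_S$ annihilates $U_i$ and commutes with $M_S$. So it annihilates $U_{S\cup i}$. Consequently
$$\langle\varphi|\Pi_S|\varphi\rangle=\langle\varphi|E^*(\Pi_S)|\varphi\rangle=\operatorname{tr}(\Pi_SP)=1,$$
and $\varphi\in U_S$. ∎

**Lemma 4.3.** *Let $[n]=I\sqcup K$. If $E$ keeps every party in $I$ and erases every party in $K$, then $\psi$ is a tensor product across $I$ and $K$.*

*Proof.* A vector in $U_I\cap U_K$ is absorbed by Lemma 4.1, and so it is a multiple of $\psi$ by Lemma 4.2. Apply Lemma 2.1. ∎

We now examine one party. By Lemma 2.3, the state $\tau=E(D_i)$ is supported on $U_i$. So we can write
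$$\tau=\sum_am_aPm_a^\dagger,\qquad m_a\in M_i.$$
Let $\mathcal A$ be the span of the $m_a$, so that $\operatorname{supp}\tau=\mathcal A\psi$. Define
$$\theta(z)=\sum_am_a^\dagger zm_a\qquad(z\in M_i).$$

**Lemma 4.4.** *Suppose $E$ is symmetric. Then $1\in\mathcal A$, and*
$$\theta(z)=\operatorname{tr}(\rho_iz)\,1\qquad\text{for all }z\in\mathcal A+\mathcal A^\dagger.\tag{4.1}$$

*Proof.* We have $D_i\geqslant cP$ for some $c>0$. Hence $\tau\geqslant cP$, which gives $1\in\mathcal A$.

Let $Z=zPy$ with $y,z\in M_i$. By (2.1), symmetry and Lemma 2.5,
$$\operatorname{tr}(\rho_i\,y\,\theta(z))=\beta_i(\tau,Z)=\beta_i(D_i,E(Z))=\operatorname{tr}(P\,E(Z))=\langle\psi|y\,E^*(P)\,z|\psi\rangle.$$
The state $\tau$ is fixed by $E$. So $\Delta_\emptyset=E^*(P)-P$ annihilates $\mathcal A\psi$, by Lemma 2.3. For $z\in\mathcal A$, the right side is therefore $\operatorname{tr}(\rho_iy)\operatorname{tr}(\rho_iz)$. Since $y$ is arbitrary and $\rho_i$ is invertible, (4.1) holds on $\mathcal A$. It extends to $\mathcal A^\dagger$ because $\theta(z^\dagger)=\theta(z)^\dagger$. ∎

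The next lemma is the one that uses local dimension 2.

**Lemma 4.5.** *If $E$ is symmetric and $\dim V_i=2$, then $E$ keeps or erases party $i$.*

*Proof.* The space $\mathcal S=\mathcal A+\mathcal A^\dagger$ contains $1$ and is closed under adjoints. There are four cases, according to its dimension.

**Case 1.** $\dim\mathcal S=1$. Then $\tau$ is supported on $\mathbb C\psi$. So $\tau=P$, and $E$ erases $i$.

**Case 2.** $\dim\mathcal S=2$. Then $\mathcal S$ is spanned by $1$ and a non-scalar Hermitian operator $h$. Every $m_a$ commutes with $h$, so $\theta(h)=\theta(1)h=h$. This contradicts (4.1).

**Case 3.** $\dim\mathcal S=3$. After a unitary change of basis, $\mathcal S$ is spanned by $1$ and the Pauli matrices $\sigma_1,\sigma_2$. Write $m_a=u_a1+v_a\sigma_1+w_a\sigma_2$. Then
$$\tfrac12\operatorname{tr}(\sigma_1\theta(\sigma_1))=\sum_a\big(|u_a|^2+|v_a|^2-|w_a|^2\big),$$
$$\tfrac12\operatorname{tr}(\sigma_2\theta(\sigma_2))=\sum_a\big(|u_a|^2-|v_a|^2+|w_a|^2\big).$$
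Both left sides vanish, because $\theta(\sigma_1)$ and $\theta(\sigma_2)$ are scalars by (4.1). Adding the equations gives $u_a=0$ for all $a$. So every element of $\mathcal A$ is traceless, contradicting $1\in\mathcal A$.

**Case 4.** $\dim\mathcal S=4$. Then (4.1) holds on all of $M_i$. By (2.1) and Lemma 2.5, $\beta_i(\tau,Z)=\operatorname{tr}(PZ)=\beta_i(D_i,Z)$ for all $Z\in\mathcal L(U_i)$. Nondegeneracy gives $\tau=D_i$, and $E$ keeps $i$. ∎

Lemmas 4.3 and 4.5 give the following.

**Theorem 4.6.** *A symmetric idempotent endomorphism of an irreducible state of $n\geqslant2$ qubits keeps every party or erases every party.*

## 5. Reduction from Networks to Endomorphisms

In this section the local dimensions are arbitrary. Number the sources so that source $j$ reaches every party except $j$.

Suppose a state prepared in this network has fidelity at least $1-\varepsilon$ with $\psi$. Fidelity with a pure state is linear, so we may fix the best value of the shared randomness. Purify each source, giving the purifying system to one of its recipients. Dilate each local channel to a unitary, and include the ancilla of party $i$ in one of the sources that $i$ receives. The network state is now a pure product $\Psi=\chi_1\otimes\cdots\otimes\chi_n$ over the sources. The unitary at party $i$ identifies its space with $V_i\otimes J_i$, where $V_i$ is the output.

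Take two copies of the network, and let $\Omega=\Psi\otimes\Psi$. Party $i$ now holds $V_i\otimes K_i$. Here $V_i$ is its output in the first copy, and $K_i$ consists of $J_i$ and its whole space in the second copy. Put $K=\bigotimes_iK_i$, and let operators on $V$ act trivially on $K$. Then
$$\|(1-P)\Omega\|\leqslant\sqrt\varepsilon.\tag{5.1}$$

For $0\leqslant j\leqslant n$, let $s_j$ be the unitary that exchanges the two copies of each of the sources $1,\dots,j$. It is a tensor product $s_j=\bigotimes_is_{j,i}$ of local involutions, and
$$s_j\Omega=\Omega,\qquad s_0=1,\qquad s_{j,j}=s_{j-1,j}.\tag{5.2}$$
The last equality holds because party $j$ has no share of source $j$. The unitary $s_n$ exchanges the two copies of the entire network.

**Lemma 5.1.** *If $F(\psi)=1$, then $\psi$ has endomorphisms $\Gamma_0,\dots,\Gamma_n$ with the following properties.*

1. *$\Gamma_0$ is the identity, and $\Gamma_n(X)=\operatorname{tr}(X)P$.*
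2. *Every $\Gamma_j$ is symmetric.*
3. *$\Gamma_{j-1}$ and $\Gamma_j$ agree on $\mathcal L(U_j)$, for $1\leqslant j\leqslant n$.*
4. *$\Gamma_j^*(P)$ commutes with $\Pi_i$, for all $i$ and $j$.*

*Proof.* Take a sequence of preparations with $\varepsilon\to0$. We write $\approx$ for equality up to an error that tends to 0 along this sequence. All operators below have norms bounded independently of $K$, so the growth of $K$ does not affect the errors.

Write $P\Omega/\|P\Omega\|=\psi\otimes\Phi=:\Omega_0$. By (5.1), $\|\Omega-\Omega_0\|\leqslant\sqrt{2\varepsilon}$. Hence $s_j\Omega_0\approx\Omega_0$. Define channels on $V$ by
$$\Gamma_j^\varepsilon(X)=\operatorname{tr}_K\big[s_j(X\otimes|\Phi\rangle\langle\Phi|)s_j\big].$$
Their duals are $A\mapsto\langle\Phi|s_jAs_j|\Phi\rangle$. They map $M_S$ into $M_S$, because $s_j$ is a product of local unitaries. Also $\Gamma_j^\varepsilon(P)\approx P$. The channels on the fixed space $V$ form a compact set. Passing to a subsequence, each $\Gamma_j^\varepsilon$ converges to an endomorphism $\Gamma_j$.

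*Part 1.* Clearly $\Gamma_0$ is the identity. The output of $\Gamma_n^\varepsilon$ is taken from the second copy, which lies in $K$. So $\Gamma_n$ is constant on states, and its value is $\Gamma_n(P)=P$.

*Part 2.* Fix $i$ and $j$. Put $s=s_j$, and write $A'=sAs$ for any operator $A$. Then $A'$ acts on the same parties as $A$. Let $X=x_2Px_1$ and $Z=z_2Pz_1$, with $x_1,x_2,z_1,z_2\in M_i$. We have
$$\operatorname{tr}\big(x_1\tilde x_2\,\Gamma_j^\varepsilon(Z)\big)=\langle\Omega_0|z_1\,x_1'\,(\tilde x_2)'\,z_2|\Omega_0\rangle.$$
The operator $(\tilde x_2)'$ does not act on party $i$, so it commutes with $z_2$. Moreover,
$$(\tilde x_2)'\Omega_0\approx s\tilde x_2\Omega_0=sx_2\Omega_0\approx x_2'\Omega_0.$$
By Lemma 2.4,
$$\beta_i(X,\Gamma_j(Z))=\lim\,\langle\Omega|z_1x_1'z_2x_2'|\Omega\rangle.\tag{5.3}$$
Similarly,
$$\operatorname{tr}\big(\hat z_1z_2\,\Gamma_j^\varepsilon(X)\big)=\langle\Omega_0|x_1\,(\hat z_1)'\,z_2'\,x_2|\Omega_0\rangle.$$
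We commute $(\hat z_1)'$ past $x_1$ and use $\langle\Omega_0|(\hat z_1)'\approx\langle\Omega_0|z_1'$. This gives
$$\beta_i(\Gamma_j(X),Z)=\lim\,\langle\Omega|z_1'x_1z_2'x_2|\Omega\rangle.\tag{5.4}$$
Conjugation by $s$ exchanges the operators in (5.3) and (5.4), and $s\Omega=\Omega$. So the two limits are equal.

*Part 3.* The right side of (5.3) depends on $s_j$ only through $s_{j,i}$. For $i=j$, it is unchanged when $s_j$ is replaced by $s_{j-1}$, by (5.2). Since $\beta_j$ is nondegenerate, $\Gamma_j(Z)=\Gamma_{j-1}(Z)$ for all $Z\in\mathcal L(U_j)$.

*Part 4.* Let $x\in M_i$. The operator $x'$ acts on $V_i\otimes K_i$. So $Px'P=Pw$ for an operator $w$ on $K_i$ with $\|w\|\leqslant\|x\|$. Hence
$$sPs\,x\,\Omega_0=sPx's\,\Omega_0\approx sPx'\Omega_0=sw\,\Omega_0\approx w'\Omega_0.$$
Apply $\langle\Phi|$ to both ends. On the left we obtain $(\Gamma_j^\varepsilon)^*(P)x\psi$. On the right we obtain a vector in $U_i$, because $w'$ acts only on party $i$. So the Hermitian operator $\Gamma_j^*(P)$ leaves $U_i$ invariant, and thus commutes with $\Pi_i$. ∎

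*Proof of Theorem 1.1.* Suppose $F(\psi)=1$. Take the endomorphisms of Lemma 5.1, and let $E_j=\Gamma_j^\infty$. These are symmetric and idempotent. The space $\mathcal L(U_j)$ is invariant under $\Gamma_{j-1}$ and $\Gamma_j$, which agree on it. So their powers agree on it, and
$$E_{j-1}(D_j)=E_j(D_j).$$
The identity $E_0$ keeps every party. If $E_{j-1}$ keeps every party, then $E_j$ keeps party $j$. By Theorem 4.6, $E_j$ then keeps every party. By induction, so does $E_n$. But $E_n=\Gamma_n$ erases every party, a contradiction. ∎

This completes the proof of Theorem 3.1 for qubits, which is Theorem 1.2.

## 6. Higher Local Dimensions

### 6.1. Stabilizer states

Let $d$ be prime, and let $\omega=e^{2\pi\mathrm i/d}$. The Weyl operators $W_x$, for $x\in\mathbb F_d^2$, satisfy
$$W_z^\dagger W_x^\dagger W_zW_x=\omega^{[x,z]}\,1,$$
where $[\cdot,\cdot]$ is a nondegenerate alternating form. A *stabilizer state* is the common fixed vector of an abelian group $L$ of order $d^n$, which consists of scalar multiples of tensor products of Weyl operators and contains no nontrivial scalar. For each character $\xi$ of $L$, the joint eigenspace is one-dimensional. Let $P_\xi$ be its projection.

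**Theorem 6.1.** *An irreducible stabilizer state of $n\geqslant2$ qudits of prime dimension satisfies $F(\psi)<1$.*

*Proof.* The case $d=2$ follows from Theorem 1.1, so let $d$ be odd. As $d$ is prime, each $\rho_i$ is pure or maximally mixed. Irreducibility gives $\rho_i=1/d$.

We will replace Lemma 4.5 by an averaging argument. Define the channel
$$R(X)=\frac1{d-1}\sum_{c\in\mathbb F_d^\times}\sum_\xi\operatorname{tr}(P_\xi X)\,P_{\xi^c}.$$
It is idempotent and fixes $P$. Its dual sends $g\in L$ to the average of the powers $g^c$. It annihilates every tensor product of Weyl operators that is not proportional to an element of $L$. So $R$ is an endomorphism.

Fix $i$, and let $W_x$ act on party $i$. The vectors $W_x\psi$ form an orthonormal basis of $U_i$. They are joint eigenvectors of $L$, and their characters depend linearly and injectively on $x$. Put $P_x=W_xPW_x^\dagger$. Then $R$ annihilates $W_xPW_y^\dagger$ for $x\ne y$, and sends $P_x$ to the average of the $P_{cx}$.

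By (2.1), $\beta_i(P_x,P_z)=\omega^{[x,z]}$. Also by (2.1), the operators $W_xPW_y^\dagger$ with $x\neq y$ pair to zero with every $P_z$, in either order. Since $[cx,z]=[x,cz]$, it follows that $R$ is symmetric. Moreover, $R$ fixes $D_i=d^{-2}\sum_xP_x$.

Suppose $F(\psi)=1$, and let $E_j=(R\Gamma_jR)^\infty$ for the endomorphisms of Lemma 5.1. These are symmetric and idempotent, and $E_{j-1}(D_j)=E_j(D_j)$. The map $E_0=R$ keeps every party, and $E_n$ erases every party. By Lemma 4.3 and the induction in the proof of Theorem 1.1, it suffices to show that each $E_j$ keeps or erases each party $i$.

Since $RE_j=E_j$, we have
$$\tau=E_j(D_i)=t_0P+\sum_\ell t_\ell\sum_{x\in\ell\setminus\{0\}}P_x,$$
where $\ell$ ranges over the $d+1$ lines through the origin of $\mathbb F_d^2$ and all coefficients are nonnegative. Lemma 4.4 gives $t_0>0$. For $z\in\ell\setminus\{0\}$, summing characters over each line gives
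$$\theta(W_z)=\Big(t_0+d\,t_\ell-\sum_{\ell'}t_{\ell'}\Big)W_z.$$
If $t_\ell>0$, then $W_z\in\mathcal A$, and this coefficient vanishes by (4.1). So all positive $t_\ell$ have a common value $t$. Let $m$ be their number.

If $m=0$, then $\tau=P$. Otherwise $t_0+(d-m)t=0$, which forces $m=d+1$ and $t=t_0$. In that case $\tau=D_i$. ∎

This completes the proof of Theorem 3.1.

### 6.2. Almost all states

In this subsection the marginals $\rho_i$ may be singular.

**Theorem 6.2.** *Let $n\geqslant 2$. If $F(\psi)=1$, then $\Pi_1\Pi_2\cdots\Pi_n=P$. For any fixed local dimensions at least 2, the states satisfying this equation form a set of measure zero.*

*Proof.* We may replace each $V_i$ by $\operatorname{supp}\rho_i$. Indeed, a local channel that fixes this subspace and sends its complement into it does not lower the fidelity. Also, each $\Pi_i$ commutes with the projections onto the local supports, and lies below those of the parties other than $i$. So $\Pi_1\cdots\Pi_n$ is supported on $\bigotimes_i\operatorname{supp}\rho_i$, and the equation is unaffected.

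Now apply Lemma 5.1. Suppose $\Gamma_j$ absorbs a vector $\varphi$. By part 4, it absorbs $\Pi_j\varphi$. By part 3, so does $\Gamma_{j-1}$. Since $\Gamma_n$ absorbs every vector, the identity $\Gamma_0$ absorbs the whole range of $\Pi_1\cdots\Pi_n$. So this range is contained in $\mathbb C\psi$, and $\Pi_1\cdots\Pi_n=P\Pi_1\cdots\Pi_n=P$.

For the second statement, return to the original spaces. Let $\mathcal O$ be the set of nonzero vectors for which every $\rho_i$ has its largest possible rank. It is the complement of a proper complex algebraic set, so it is open, connected and of full measure. On $\mathcal O$, the operator $\Pi_1\cdots\Pi_n-P$ of the normalized vector is a real-analytic function. It suffices to show that this function is not identically zero.

Take unit vectors $\psi\in\mathcal O$ tending to $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$. Let $z_i=|0\rangle\langle0|-|1\rangle\langle1|$ act on party $i$, and let $\varphi=z_1\psi$. Then $\|\varphi-z_i\psi\|\to0$, and $z_i\psi\in U_i$. Hence $\|\Pi_1\cdots\Pi_n\varphi\|\to1$, whereas $\|P\varphi\|\to0$. ∎

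Theorem 1.3 follows from Theorems 3.1 and 6.2.

## 7. Explicit Bounds and Bell Experiments

The gaps obtained so far come from compactness. For many graph states, including all cluster states on rectangular grids, the expectation in (5.3) gives an explicit one.

Let $X_i$ and $Z_i$ be the Pauli operators on qubit $i$. The *graph state* of a graph on $[n]$ is the common fixed vector of the operators $g_i=X_i\prod_{k\sim i}Z_k$. The following argument is a relative of the anticommutation arguments in [5, 6, 7], applied to two overlapping copies of the output.

**Theorem 7.1.** *If $\psi$ is the graph state of a connected triangle-free graph on $n\geqslant2$ vertices, then $F(\psi)\leqslant1-\frac1{64n^2}$.*

*Proof.* Number the vertices in the order of a depth-first search, so that $\sum_{j<n}\operatorname{dist}(j,j+1)\leqslant2n$. Consider a preparation with fidelity $1-\varepsilon$, and use the notation of Section 5. Put
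$$c_i^j=\langle\Omega|X_iZ_i'X_iZ_i'|\Omega\rangle,\qquad\text{where }A'=s_jAs_j.$$
By (5.2), $c_1^0=-1$ and $c_j^{j-1}=c_j^j$. For $j=n$, the operator $Z_n'$ acts on the second copy, so $c_n^n=1$.

Fix $j$ and an edge $\{i,k\}$. By (5.1) and (5.2), each of $g_i$ and $g_k'$ moves $\Omega$ by at most $2\sqrt\varepsilon$. So $g_ig_k'g_ig_k'$ moves $\Omega$ by at most $8\sqrt\varepsilon$. The vertices $i$ and $k$ have no common neighbor, and therefore
$$g_ig_k'g_ig_k'=(X_iZ_i'X_iZ_i')\otimes(Z_kX_k'Z_kX_k').$$
It follows that $c_i^j$ is within $8\sqrt\varepsilon$ of $\langle\Omega|X_k'Z_kX_k'Z_k|\Omega\rangle$. Conjugating by $s_j$ shows that the latter is $c_k^j$.

Thus $|c_j^j-c_{j+1}^j|\leqslant8\sqrt\varepsilon\operatorname{dist}(j,j+1)$. Summing over $j$ gives $2\leqslant16n\sqrt\varepsilon$. ∎

We now turn to correlations. Say that a Bell correlation $p$ *self-tests* a state $\psi$ of $n$ qubits if the following holds for every quantum state, pure or mixed, that yields $p$ under local measurements. There are local channels, each with one qubit and one classical bit as output, such that all the bits agree. The qubits are in the state $\psi$ when the bits are 0, and in the complex conjugate state $\overline\psi$ when they are 1.

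This is self-testing up to complex conjugation [14]. Balanzó-Juandó et al. [15] proved that every irreducible state of qubits is self-tested, up to conjugation, by one of its own correlations. See [16] for higher dimensions.

**Corollary 7.2.** *If $p$ self-tests an irreducible state $\psi$ of $n\geqslant2$ qubits, then $p$ cannot be produced by quantum sources on $n-1$ parties, local measurements and shared randomness.*

*Proof.* Suppose it can, and apply the channels in the definition. The output is supported on the span of $\psi\otimes|0\cdots0\rangle$ and $\overline\psi\otimes|1\cdots1\rangle$. The same is then true for each value of the shared randomness with positive weight. Fix one such value, and purify to $\Psi=\bigotimes_j\chi_j$ as in Section 5.

Let $B_i$ project onto the value 0 of the bit of party $i$. The bits agree, so $\eta=B_i\Psi$ does not depend on $i$. As $B_i$ does not act on source $i$, the vector $\eta$ is fixed by $|\chi_i\rangle\langle\chi_i|$ for every $i$. Hence $\eta$ is a multiple of $\Psi$, and so $\eta=0$ or $\eta=\Psi$. The network therefore prepares $\overline\psi$ or $\psi$ exactly, contradicting Theorem 1.1. ∎

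## 8. Conclusion and Outlook

For pure states of qubits, the prime factorization determines exactly which networks can prepare a state. Discarded systems and sources of unbounded dimension do not help, even approximately. The proof reduces this unbounded problem to the idempotents of a compact semigroup of channels on the target space.

Two questions remain. First, our gaps are explicit only in the case of Theorem 7.1, and it would be useful to bound $1-F(\psi)$ in terms of the entanglement of $\psi$. Second, we do not know whether Theorem 1.1 holds for all states of qutrits. The theorem holds in local dimension 2 and fails in dimension 4. In higher dimensions, a complete classification must account for states whose factors share a party. Lemmas 4.3, 4.4 and 5.1 hold in every dimension and may be a starting point.

## Appendix A. A Six-Qubit State that Passes Every Nonfanout Inflation Test

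There is a pure state $\psi_6$ of six qubits in which every three-qubit marginal is maximally mixed [17]. It is irreducible, so $F(\psi_6)<1$ by Theorem 1.1. We show that the marginal constraints of nonfanout inflation do not detect this.

Consider the network with six sources, where source $j$ omits party $j$. A *nonfanout inflation* is a finite set of nodes. Each node has a type $i\in[6]$ and uses one copy of every source $j\ne i$. Two nodes of the same type never use the same copy of a source. A set of nodes is *faithful* if their types are distinct and they use at most one copy of each source between them. Two sets of nodes are *isomorphic* if they differ only by a renaming of nodes and source copies.

**Theorem A.1.** *Every nonfanout inflation carries a quantum state, with one qubit per node, such that*

1. *each faithful set has the corresponding marginal of $\psi_6$;*
2. *isomorphic sets have equal marginals;*
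3. *two sets that use no common source copy are in a product state.*

*Proof.* A *point* $p$ is a choice of one copy of each source. Let $N_p$ be the set of nodes that use only copies chosen by $p$. It is faithful, and every faithful set with at least two nodes lies in a unique $N_p$.

Suppose $p\neq q$, and that $N_p$ and $N_q$ share a node of type $i$. Then $p$ and $q$ differ exactly in source $i$. No other type can occur in both sets. Two such nodes would use different copies of source $i$ but the same copy of some other source, which is forbidden. Hence $|N_p|+|N_q|\leqslant7$.

So the sets $N_p$ with at least four nodes are pairwise disjoint. Place the corresponding marginal of $\psi_6$ on each of them, independently, and make all other qubits maximally mixed.

The marginals of $\psi_6$ on at most three qubits are maximally mixed. Therefore the marginal on any set of nodes is obtained by applying this same rule to that set. This proves the first two properties. Any two nodes of $N_p$ share a source copy, so $N_p$ cannot meet both of the sets in the third property. That property follows. ∎

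Measuring these states gives non-signalling correlations that satisfy the inflation constraints of Coiteux-Roy, Wolfe and Renou [18], which apply to every causal theory. Those constraints exclude GHZ states [18] and caterpillar graph states [19], but they exclude no correlation of $\psi_6$. So Corollary 7.2 does not extend to that theory-independent setting.
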